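# Central Limit Theorems for All Local Parameters of Suffix Trees and Other Digital Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit laws for digital trees are usually proved for one parameter and one source at a time, after a separate analysis of the mean and the variance. We prove a single Berry–Esseen bound that needs neither. Every local parameter with standard deviation $\sigma$ is within $(\log n)^{O(1)}/\sigma$ of the normal law. This holds for suffix trees and the Burrows–Wheeler transform of a Markov text. It also holds for tries, PATRICIA tries and digital search trees of independent strings with arbitrary memory. For Markov texts with positive transition probabilities we then determine when the variance is large. The suffix tree profile is asymptotically normal at all but $O(\log\log n)$ of its nontrivial levels. Every fixed bounded local toll function on the suffix tree gives a parameter that is either deterministic or asymptotically normal. The number of runs in the Burrows–Wheeler transform is asymptotically normal.

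## 1 Introduction

We study the fluctuations of digital trees built from data with memory. The data are either $n$ independent strings or the first $n$ suffixes of one text. The second model underlies text indexing and compression. It is also the harder one, because the stored strings overlap.

For independent memoryless strings much is known. Janson [12] and Ischebeck [10] proved central limit theorems for general additive functionals of tries and PATRICIA tries. Profiles are treated in [17, 16, 6]. For sources with memory, Clément, Flajolet and Vallée [5] found the means of the main trie parameters. Leckey, Neininger and Szpankowski [14, 15] proved asymptotic normality of the external path length under a Markov source. They proposed to extend this to further parameters, to PATRICIA tries and digital search trees, and to suffix trees.

For suffix trees, the average size under a Markov source is known [11]. Gaither and Ward [9] computed the variance of the internal profile for a binary memoryless source. Limit laws for counts of repeated or missing words are available in special regimes, such as very long repeats [1] or uniform letters [19]. We know of no published limit law for the profile of a Markov suffix tree over its range of levels. For the Burrows–Wheeler transform (BWT) [2], the output is known to be close to a piecewise memoryless string in normalized divergence [7]. This does not determine its fluctuations, and we know of no published limit law for its number of runs.

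Our main result, Theorem 5.1, covers all these structures. Let $F$ be a sum of node tolls that inspect only subtrees storing at most $K$ strings, and let $\sigma^2=\operatorname{Var}F$. Then
$$\sup_x\Big|\mathbb P\Big(\frac{F-\mathbb EF}{\sigma}\le x\Big)-\Phi(x)\Big|\le \frac{C(K+\log n)^{10}}{\sigma}.$$
The tolls may depend on $n$ and on the node. For $K$ at most polylogarithmic, a central limit theorem therefore reduces to a polylogarithmic lower bound on the variance. We prove such lower bounds for the suffix tree profile, for all fixed bounded local tolls on suffix trees, and for all fixed sliding-window statistics of the BWT, apart from explicitly described degenerate cases. The resulting limit laws are in Corollary 5.2.

The proof rests on a general fact. Suppose each variable of a function of independent variables has a small effect and interacts with few other variables. Then the Efron–Stein bound is nearly sharp, and the error terms in Stein's method are controlled by the true variance, whatever its size.

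The normal approximation follows Chatterjee [3], with the passage to Kolmogorov distance from Lachièze-Rey and Peccati [13] and Shao and Zhang [21]. Reversing the Efron–Stein inequality by means of second differences is an idea of Schulte and Trapp [20], who used it for Poisson functionals. What we add is that a bound on the number of interactions makes both arguments self-normalizing, and that digital trees satisfy such a bound.

**Notations:** The alphabet $\Sigma$ is ordered and has $a\ge2$ letters, two of which are called $0<1$. Constants $c,C>0$ may change from line to line. They depend only on the source and, when a fixed toll is considered, on that toll. We assume that $n$ is large. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$, where $A$ is any prescribed constant. We put $\ell=\lceil C\log n\rceil$, with $C$ large in terms of $A$. The supremum displayed above is denoted by $d_{\rm Kol}(F)$.

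## 2 Digital trees and the source models

**Independent strings.** Let $x_1,\dots,x_n$ be i.i.d. infinite strings, and let $P(w)$ be the probability of the prefix $w$. We assume, for some $\rho<1$,

**(S)** $P(w)\le C\rho^{|w|}$ for all words $w$.

For PATRICIA tries, (S) also includes $P(wb)\ge\delta P(w)$ for all words $w$ and letters $b$, with a fixed $\delta>0$. Neither stationarity nor mixing is assumed.

**One text.** For a text $X=X_1X_2\cdots$ we assume

**(T)** $X$ is a function of independent variables $\xi_1,\xi_2,\dots$. For all $t,r$, some function of $(\xi_s)_{t-r\le s\le t}$ equals $X_t$ with probability at least $1-C\rho^r$. Moreover, $\mathbb P(X_{t+1}\cdots X_{t+r}=u\mid X_1,\dots,X_t)\le C\rho^r$ for all $u$.

Irreducible aperiodic Markov chains with at least two states satisfy (T), for any finite order and any initial distribution. Take $\xi_1$ to be the initial state. For $t\ge2$, let $\xi_t$ be a random map whose values at different states are independent and follow the transition matrix. A composition of $r$ such maps is constant except with exponentially small probability, as in coupling from the past [18]. We always use this representation for Markov chains. Hidden Markov sources with positive emission probabilities satisfy (T) as well.

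A *positive Markov source* is a first-order chain on $\Sigma$ whose initial probabilities and transition probabilities $p_{bb'}$ are all at least $\delta>0$.

**The trees.** Let $N_w$ be the number of strings with prefix $w$.

- The *trie* has an internal node $w$ if $N_w\ge2$. It has a leaf $w$ if $N_w=1$ and the parent of $w$ is internal.
- The *suffix tree* is the trie of the strings $X_iX_{i+1}\cdots$, $1\le i\le n$.
- The *PATRICIA trie* retains the leaves and the branching nodes, that is, the nodes with at least two children.
- In the *digital search tree* (DST) the strings are inserted in turn. Each fills its shortest prefix that is not yet a node.

For a node $v$ of a tree $T$ let $T_v=\{u:vu\in T\}$. For PATRICIA tries, $T_v$ is taken in the underlying trie. The *size* of $T_v$ is the number of strings it stores.

**Local parameters.** A *local parameter of order $K\ge1$* is a sum
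$$F=\sum_{v\in T}\varphi(v,T_v),\qquad |\varphi(v,\cdot)|\le1+|v|,$$
where $\varphi(v,T_v)$ does not depend on $T_v$ when the size of $T_v$ exceeds $K$. For PATRICIA tries the toll may also depend on the number of branching proper ancestors of $v$.

Size, path length and the number of copies of a given fringe subtree are examples. The following parameters of a suffix tree have order 1:

- the internal profile $I_{n,k}$, the number of internal nodes at depth $k$;
- the external profile $B_{n,k}$, the number of leaves at depth $k$;
- the number $D_{n,k}$ of distinct words of length $k$ starting at positions $1,\dots,n$.

**BWT parameters.** Sort the suffixes $X_i\cdots X_n$, $2\le i\le n+1$, and list the letters $X_{i-1}$ in that order. The resulting word $b_1\cdots b_n$ is the BWT with its end marker deleted. A *BWT parameter of order $K$* is
$$F=\sum_{s=1}^{n-K+1}\psi(b_s,\dots,b_{s+K-1}),\qquad|\psi|\le1.$$
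The number of runs is $1+\sum_s\mathbf 1\{b_s\ne b_{s+1}\}$.

## 3 Differences and Interactions

Let $f$ be a function of independent variables $\xi=(\xi_1,\dots,\xi_m)$, with variance $\sigma^2$. Let $\xi'$ be an independent copy of $\xi$. The vector $\xi^J$ uses $\xi'_i$ for $i\in J$ and $\xi_i$ otherwise. Put
$$\Delta_if=f(\xi)-f(\xi^{\{i\}}),\qquad \Delta_{ij}f=f(\xi)-f(\xi^{\{i\}})-f(\xi^{\{j\}})+f(\xi^{\{i,j\}}),$$
and let $\deg_i=\#\{j\ne i:\Delta_{ij}f\ne0\}$.

Write $\|f\|_*=\max(1,\|f\|_8)$. For $M,L\ge1$, call $f$ *$(M,L)$-sparse* if $\|f\|_*<\infty$ and
$$\mathbb P\big(\max_i|\Delta_if|>M\ \text{ or }\ \max_i\deg_i>L\big)\le\varepsilon:=(m\|f\|_*)^{-8}.$$
Finally, let
$$S_1=\sum_i\mathbb E(\Delta_if)^2,\qquad S_2=\sum_{i\ne j}\mathbb E(\Delta_{ij}f)^2.$$
The Efron–Stein inequality states that $\sigma^2\le S_1/2$. For sparse functions it can be reversed.

**Proposition 3.1.** *If $f$ is $(M,L)$-sparse, then $S_1\le8L(\sigma^2+1)$ and $S_2\le48L^2(\sigma^2+1)$.*

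*Proof.* We have $\Delta_{ij}f=\Delta_if(\xi)-\Delta_if(\xi^{\{j\}})$. Exchanging $\xi_j$ and $\xi'_j$ interchanges the two terms and preserves the event $\{\Delta_{ij}f\ne0\}$. Hence $\mathbb E(\Delta_{ij}f)^2\le4\mathbb E[(\Delta_if)^2;\Delta_{ij}f\ne0]$. Summing, and using Cauchy–Schwarz on the exceptional event, gives
$$S_2\le4\sum_i\mathbb E[(\Delta_if)^2\deg_i]\le4LS_1+16m^2\|f\|_*^2\sqrt\varepsilon\le4LS_1+16.$$

Let $f=\sum_Jf_J$ be the Hoeffding decomposition. Then
$$S_1=2\sum_J|J|\,\mathbb Ef_J^2,\qquad S_2=4\sum_J|J|(|J|-1)\,\mathbb Ef_J^2.$$
By Cauchy–Schwarz, $S_1^2\le\sigma^2(2S_1+S_2)\le\sigma^2((4L+2)S_1+16)$. Thus $S_1\le(4L+2)\sigma^2+4\sigma$, and both claims follow. ∎

**Proposition 3.2.** *Let $F$ be a local parameter or a BWT parameter of order $K$, under (S) or (T) as appropriate. As a function of at most $2n$ independent variables, $F$ is $(M,L)$-sparse with $M=L=C(K+\log n)^4$.*

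Under (S) the variables are the strings. Under (T) they are the $\xi_t$, with $(\xi_t)_{t\ge2n}$ combined into one variable.

Two given strings share their first $r$ letters with probability at most $C\rho^r$. For suffixes starting at $i<j$, this holds because $X_1,\dots,X_{j-1}$ determine the only possible common prefix of length $r$. Hence all prefixes of length $\ell$ are distinct w.o.p., and $\|F\|_*\le Cn^2$.

It therefore suffices to bound $|\Delta_iF|$ and $\deg_i$ w.o.p. We may also replace $F$ by a function that equals it w.o.p. Indeed, the differences involve at most $(m+1)^2$ configurations, each distributed as $\xi$.

**Step 1. Sorted lists.** Let $Y_1,\dots,Y_n$ be *records* taking values in pairwise disjoint subsets of a finite ordered set. Assume that each record reads at most $r$ of the variables, and that each variable is read by at most $r$ records. Sort the records, pad the list with blanks, and put
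$$F=\sum_{s=1}^n\psi(Y_{(s-K)},\dots,Y_{(s+K)}),\qquad|\psi|\le M_0.$$
We claim that
$$|\Delta_iF|\le CrKM_0,\qquad\max_i\deg_i\le Cr^2(r\log n+K)\quad\text{w.o.p.}\tag{3.1}$$
The first bound holds because inserting or deleting a record changes at most $2K+1$ terms. For the second we use the following observation.

*Additivity.* Suppose several groups of records are inserted into a list $\mathcal L$. Suppose also that any two records from different groups are separated by at least $2K+2$ records of $\mathcal L$. Then the effects of the groups on $F$ add up. Indeed, the window of any record lies between the $K$th record of $\mathcal L$ on its left and the $K$th on its right. This range meets at most one group.

Give each possible value $y$ the mass $\sum_t\mathbb P(Y_t=y)\le1$, and let $\nu=C(r\log n+K)$. If $n<\nu$, then $\deg_i\le rn$ and we are done. Otherwise, cut the ordered set into intervals, called cells, of mass between $\nu$ and $3\nu$.

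Let $Q$ be a sum of indicators such that each independent variable is read by at most $s$ of them. Finner's generalized Hölder inequality [8] bounds the expectation of a product of such nonnegative factors by the product of their $L_s$-norms. This gives
$$\mathbb Ee^{zQ/s}\le\exp\big((e^z-1)\mathbb EQ/s\big)\qquad(z\in\mathbb R).$$
Apply Chernoff's bound with $s=r$ and with $s=r^2$. Except with probability $3ne^{-\nu/(8r)}$, every cell then contains

- between $\nu/2$ and $6\nu$ records;
- the value $Y_t(\xi^{\{j\}})$ for at most $6r\nu$ pairs $(j,t)$ such that $Y_t$ reads $\xi_j$.

Say that $j$ *touches* a cell if a record reading $\xi_j$ lies in that cell before or after $\xi_j$ is resampled. Each $j$ touches at most $2r$ cells. Each cell is touched by at most $12r\nu$ indices.

Suppose no record reads both $\xi_i$ and $\xi_j$, and no cell touched by $i$ equals or adjoins a cell touched by $j$. Delete the at most $2r$ records that read $\xi_i$ or $\xi_j$. Every cell retains at least $2K+2$ records, so additivity gives $\Delta_{ij}F=0$. Hence $\deg_i\le r^2+6r\cdot12r\nu$, which proves (3.1).

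**Step 2. Tries, PATRICIA tries, suffix trees and the BWT.** The record of a string is its prefix of length $\ell$, followed by its index. Records are ordered lexicographically. For the BWT we pad the text with end markers and append the preceding letter to the record.

Under (S) we have $r=1$. Under (T) we replace each letter by its approximation from $O(\log n)$ variables. This changes no record w.o.p. and gives $r=O(\log n)$. BWT parameters are now of the form in Step 1.

For a local parameter, charge each node to the lexicographically first string below it. At most $\ell+1$ nodes are charged to one string. The strings below a given prefix form an interval of ranks. Hence, for any $K'\ge K$, a window of radius $K'+1$ determines, for each prefix $v$ of its central string, either $T_v$ or the fact that the size of $T_v$ exceeds $K'$. So the window determines the tolls charged to that string, and Step 1 applies with $M_0=(\ell+1)^2$.

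For PATRICIA tries the window must also determine which ancestors branch. A given word with $N_w>K'$ fails to branch with conditional probability at most $(1-\delta)^{K'}$. Take $K'=K+\lceil C\ell\rceil$. A union bound over $|w|\le\ell$ shows that w.o.p. all such words branch.

In each case (3.1) gives the asserted values of $M$ and $L$.

**Step 3. Digital search trees.** Let $T_t$ be the tree after $t$ insertions. Let $T_t^j$ and $T_t^{ij}$ be the trees obtained when the indicated strings are resampled. We may assume that the $2n$ strings $x_t,x'_t$ have distinct prefixes of length $\ell$. Then all these trees have height at most $\ell$.

Fix $j$, and let $T_t^\circ$ be the tree obtained by skipping insertion $j$. For $t\ge j$ we have
$$T_t=T_t^\circ\cup\{u_t\},\qquad T_t^j=T_t^\circ\cup\{u'_t\}.$$
An extra node stays in place unless the next string fills it in $T^\circ$, in which case it moves to a child. Thus $R_j=\{u_t,u'_t:t\ge j\}$ consists of two downward paths and contains $T_t\triangle T_t^j$. The final trees differ in at most two nodes, so $|\Delta_jF|\le C\ell^2$.

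Call $t$ *$j$-active* if $t=j$, or if $T$ and $T^j$ fill different nodes at time $t$. In either case, both filled nodes lie in $R_j$.

Suppose $R_i$ and $R_j$ have distance at least 2 in the tree of all words. We claim that
$$\mathbf 1_{T_t^{ij}}=\mathbf 1_{T_t^i}+\mathbf 1_{T_t^j}-\mathbf 1_{T_t}\quad\text{for all }t.\tag{3.2}$$
A string fills its prefix $v$ exactly when $v$ is absent and the parent of $v$ is present. We use induction on $t$, noting that no time is both $i$-active and $j$-active.

- If $t$ is neither, then $T,T^i,T^j$ fill the same node. By (3.2) at time $t-1$, so does $T^{ij}$.
- If $t$ is $i$-active, the node filled in $T^i$ and its parent lie outside $R_j$. Outside $R_j$, the trees $T^i_{t-1}$ and $T^{ij}_{t-1}$ agree. So $T^i$ and $T^{ij}$ fill the same node, and so do $T$ and $T^j$.

The $j$-active case is symmetric. This proves (3.2).

Given (3.2), the toll at $v$ can have a nonzero second difference only under two conditions. Both $T_n\triangle T_n^i$ and $T_n\triangle T_n^j$ must contain a word with prefix $v$, and $T_n$ must have at most $K+2$ nodes with prefix $v$. For given $i$, this confines some element of $R_j$ to a set of $O(K)$ nodes. Altogether, $\Delta_{ij}F\ne0$ forces $R_j$ to meet a set of $O(K+\ell)$ nodes that depends only on $i$.

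It remains to count the $j$ for which $R_j$ contains a given node $z$. For such $j$, either $u_j$ or $u'_j$ is a prefix of $z$. Each word $y$ equals $u_j$ for at most one $j$.

Now consider the times $j$ at which $y$ is available for filling and is a prefix of $x_j$ or $x'_j$. At each of them, $x_j$ fills $y$ with conditional probability at least $1/2$. Hence $\mathbb P(\#\{j:u'_j=y\}>s)\le2^{-s}$. Take $s=\lceil C\ell\rceil$ and a union bound over $|y|\le\ell$. Then w.o.p. every node lies in $O(\ell^2)$ of the sets $R_j$. Therefore $\deg_i\le C(K+\ell)\ell^2$, and Proposition 3.2 is proved. ∎

## 4 Analysis of the Variance

In this section the text comes from a positive Markov source, and $P(w)=\mathbb P(X_1\cdots X_{|w|}=w)$.

Let $h_{\min}$ and $h_{\max}$ be the least and greatest averages of $-\log p_{bb'}$ along a directed cycle. Let $e^{-h_2}$ be the largest eigenvalue of the matrix $(p_{bb'}^2)$. Decomposition into cycles and the Perron–Frobenius theorem give, over words of length $k$,
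$$\max_wP(w)\asymp e^{-kh_{\min}},\qquad\min_wP(w)\asymp e^{-kh_{\max}},\qquad\sum_wP(w)^2\asymp e^{-kh_2}.$$
Put
$$k_-=\frac{\log n}{h_{\max}},\qquad k_+=\frac{2\log n}{h_2},\qquad g=\min(k-k_-,\,k_+-k).$$

**Theorem 4.1.** *If $g\ge C\log\log n$, then each of $I_{n,k}$, $B_{n,k}$ and $D_{n,k}$ has variance at least $e^{cg}$.*

For $g\le-C\log\log n$, these parameters are constant with probability tending to one. Below that range, every word occurs at least twice, as one sees by examining $\lfloor n/k\rfloor$ disjoint windows. Above it, the expected number of repeats of length $k-1$ is $O(n^2e^{-kh_2}+nke^{-kh_{\min}})$. This is $o(1)$ at $k=\lceil k_++C\log\log n\rceil$, since $h_2\le2h_{\min}$. So Theorem 4.1 misses only $O(\log\log n)$ nontrivial levels.

**Theorem 4.2.** *Fix $K$, and let the functions $\varphi,\psi$ below be independent of $n$.*

*(a) Let $F=\sum_v\varphi(T_v)$ on the suffix tree, where $\varphi$ is bounded and is constant on subtrees of size greater than $K$. Then either $F$ is deterministic for all $n\ge K+2$, or*
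$$c\,n/\log^9n\le\operatorname{Var}F\le Cn\log^8n.\tag{4.1}$$

*(b) Let $F$ be the BWT parameter given by $\psi$. Then either $F-\sum_{i=1}^n\psi(X_i,\dots,X_i)$ is uniformly bounded, or (4.1) holds. For the number of runs, (4.1) holds.*

The upper bound in (4.1) follows from the Efron–Stein inequality and Proposition 3.2. For the lower bounds, Propositions 3.1 and 3.2 give
$$\operatorname{Var}F+1\ge c\,S_2/\log^8n.\tag{4.2}$$
It therefore suffices to exhibit many nonzero second differences. Cancellation between them cannot occur, because $S_2$ is a sum of squares.

We use two facts about the source. First, for every interval $J$ and every word $u$ of the same length,
$$\delta^2P(u)\le\mathbb P(X_J=u\mid\text{all letters outside }J)\le\delta^{-2}P(u),\qquad P(u)\le(1-\delta)^{|u|}.\tag{4.3}$$

Second, let $\alpha,\beta\in[2,n]$ be nonadjacent positions. A *switch* replaces the letter at such a position by a prescribed different letter. Switches at $\alpha$ and $\beta$ produce four texts $X,X^\alpha,X^\beta,X^{\alpha\beta}$.

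Given $X$, resampling $\xi_\alpha$ produces exactly $X^\alpha$ with probability at least $\delta^2$. The new map must give the prescribed letter, and $\xi_{\alpha+1}$ must send that letter to $X_{\alpha+1}$. The latter value of $\xi_{\alpha+1}$ is not used in $X$, so it is independent of $X$. Consequently, if on an event $\mathcal E$ of texts
$$|F(X)-F(X^\alpha)-F(X^\beta)+F(X^{\alpha\beta})|\ge c,$$
then
$$\mathbb E(\Delta_{\alpha\beta}F)^2\ge c^2\delta^4\,\mathbb P(\mathcal E).\tag{4.4}$$

Set $\theta=\delta^2/4$ and
$$V_k=\sum_{|w|=k,\ nP(w)\le\theta}(nP(w))^2.$$

**Lemma 4.3.** *If $g\ge C$, then $V_k\ge ce^{cg}$.*

*Proof.* If $h_{\min}=h_{\max}$, every word contributes, and $V_k\ge ce^{gh_2}$. Assume now that $h_{\min}<h_{\max}$, and put $k_*=\log n/h_{\min}$. Let $y$ and $z$ be periodic strings following cycles that attain $h_{\max}$ and $h_{\min}$, respectively. Fix a small constant $\gamma\in(0,1)$.

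Suppose first that $k\le k_*-\gamma g$. Let $j=\lfloor c_1\gamma g\rfloor$, with $c_1$ small. For $u\in\Sigma^j$, change $uz_{j+1}\cdots z_k$ into $uy_{j+1}\cdots y_k$, one letter at a time. Initially $nP\ge c\delta^je^{\gamma gh_{\min}}>\theta$. At the end $nP\le Ce^{(j-g)h_{\max}}<\theta$. Each change alters $P$ by a factor of at most $\delta^{-2}$. So some word with prefix $u$ has $nP\in[\delta^2\theta,\theta]$, and $V_k\ge ca^j$.

Suppose next that $k>k_*-\gamma g$. Let $j=\lceil C_1(\gamma g+1)\rceil$, with $C_1$ large and independent of $\gamma$. For every $u\in\Sigma^{k-j}$,
$$nP(uy_1\cdots y_j)\le Ce^{\gamma gh_{\min}-j(h_{\max}-h_{\min})}\le\theta.$$
Hence $V_k\ge c\delta^{2j}n^2e^{-kh_2}\ge c\delta^{2j}e^{gh_2}$. For small $\gamma$ we have $j<k$, and this bound is at least $ce^{gh_2/2}$. ∎

**Proof of Theorem 4.1.** The three parameters are
$$I_{n,k}=\sum_{|u|=k}\mathbf 1\{N_u\ge2\},\qquad D_{n,k}=\sum_{|u|=k}\mathbf 1\{N_u\ge1\},$$
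$$B_{n,k}=\sum_{|u|=k}\mathbf 1\{N_u=1\}-\sum_{|u|=k-1}\mathbf 1\{N_u=1\}.$$

Choose $p_0=\lceil C\log\log n\rceil$ so that $k^2(1-\delta)^{p_0}=o(1)$. Call $w=w_0\cdots w_{k-1}$ *admissible* if $nP(w)\le\theta$ and $w_1\cdots w_{k-2}$ has no period at most $2p_0$. The period condition excludes at most $a^{2p_0+3}\le\log^Cn$ words.

Take $s\in[n/8,n/4]$ and $t\in[n/2,3n/4]$. Condition on an admissible $w$ occurring at both $s$ and $t$. This has probability at least $\delta^4P(w)^2$. Switch the last letter of the first copy and the first letter of the second, so that $\alpha=s+k-1$ and $\beta=t$. We claim that, with conditional probability at least $1/2$, both of the following hold:

1. In $X$, the word $w$ starts at no other position in $[1,n]$.
2. A window of length $k'\in\{k-1,k\}$ containing $\alpha$ never carries the same word as a window of length $k'$ containing $\beta$, except for the two unswitched copies of $w$. The two windows may be read in any of the four texts.

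For (1), occurrences disjoint from both copies have total probability at most $n\delta^{-2}P(w)\le1/4$. An overlapping occurrence with shift at most $2p_0$ contradicts admissibility. A larger shift prescribes more than $2p_0$ unconditioned letters. By (4.3), these possibilities have total probability $o(1)$.

For (2), let the windows start at $s+x$ and $t-y$, where $x\ge k-k'$ and $y\ge0$. If $x>p_0$ or $y>p_0$, one window has at least $p_0$ unconditioned letters, which equality would prescribe from the other window. These cases have total probability $o(1)$.

Otherwise put $p=x+y\le2p_0$. Equality implies $w_j=w_{j-p}$ for $p+1\le j\le k-2$, since the switches do not affect these letters. Admissibility forces $p=0$. Then $k'=k$ and the windows are the two copies, which agree only when neither is switched. This proves the claim.

By (2), only the summand $u=w$ can have a nonzero second difference. By (1) and (2), $N_w$ takes the values $2,1,1,0$ in the four texts. The second differences of $I_{n,k},D_{n,k},B_{n,k}$ are therefore $1,-1,-2$.

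For fixed $s,t$, the events for different $w$ are disjoint. Summing (4.4) over $s,t,w$ gives $S_2\ge c(V_k-\log^Cn)$. Lemma 4.3 and (4.2) complete the proof. ∎

For Theorem 4.2 we plant a fixed configuration around several copies of one word. Fix *flanks* $(u_i,v_i)$, $1\le i\le q$, of length at most $R$. Fix also a switch in the right flank of one copy and a switch in the left flank of another. Call these two copies *special*.

A *planting* of $w$ consists of positions $s_1,\dots,s_q\in[n/4,3n/4]$, at mutual distance at least $20\ell$, such that the text contains the blocks $u_iwv_i$ with $w$ starting at $s_i$. Let $\alpha$ and $\beta$ be the positions of the right-flank and left-flank switches. The *offset* of a position $s_i+x$ near copy $i$ is $x$. Put $\kappa=\lfloor\log n/(5\log(1/\delta))\rfloor$.

A planting is *clean* if the following hold in all four texts, for starting positions in $[1,n]$.

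- **(P1)** The word $w$ occurs only at $s_1,\dots,s_q$.
- **(P2)** No word of length $\ell$ occurs twice, and every word of length $2\kappa+1$ occurs at least $n^{1/4}$ times.
- **(P3)** No window of length $\kappa$ within distance $5\ell$ of a special copy is constant. If two such windows, one near each special copy, carry the same word, then they have the same offset and meet the planted blocks. The windows may be read in different texts.

**Lemma 4.4.** *There is a length $k\in[5\kappa,\ell]$ such that*
$$\sum_{\alpha,\beta}\mathbb P(\text{there is a clean planting with }|w|=k\text{ and switches at }\alpha,\beta)\ge cn/\log n.$$

*Proof.* Every infinite string has a first prefix $w$ with $nP(w)\le\theta$. This prefix satisfies $nP(w)\ge\delta\theta$ and $5\kappa\le|w|\le\ell$. So, for some $k$, these words of length $k$ have total probability at least $c/\log n$.

Discard those in which some word of length $\lfloor\kappa/4\rfloor$ occurs twice. Their total probability is at most $k^2(1-\delta)^{\lfloor\kappa/4\rfloor}\le n^{-c}$. At least $cn/\log n$ words remain.

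Fix one of these words and a choice of positions. The planting has probability at least $cn^{-q}$. Condition on it, and call the letters outside the blocks *free*.

For (P1), extra occurrences disjoint from the blocks have total probability at most $1/4$. An extra occurrence cannot overlap a planted copy of $w$ in $\kappa/4$ or more letters. Any other occurrence meeting a block prescribes at least $k/2$ consecutive free letters. These have total probability $o(1)$.

Condition (P2) holds w.o.p. for the unconditioned text. For its second part, each of $\lfloor n/(2\kappa+1)\rfloor$ disjoint windows carries a given word with conditional probability at least $\delta^{2\kappa+1}\ge n^{-1/2}$. The switches change probabilities by a factor of at most $\delta^{-4}$. Taking $A>q$, we see that (P2) fails with conditional probability $o(1)$.

For (P3), consider first a window with more than $\kappa/3$ letters outside its copy of $w$. It contains at least $\kappa/3-R$ consecutive free letters. By (4.3), it is constant, or equals a given window near the other copy, with probability at most $n^{-c}$. There are only $O(\ell^2)$ such possibilities.

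Each remaining window has at least $2\kappa/3$ letters inside $w$. If it were constant, or equal to another such window at a different offset, then $w$ would contain a repeated word of length $\lfloor\kappa/4\rfloor$. This was excluded.

Thus the planting is clean with conditional probability at least $1/2$. There are at least $cn^q$ choices of positions. By (P1), a given text and given $\alpha,\beta$ admit at most $q!$ clean plantings with $|w|=k$. Summation proves the lemma. ∎

By (4.2), (4.4) and Lemma 4.4, the lower bound in (4.1) follows once we find flanks for which every clean planting has a fixed nonzero second difference. We divide the suffixes into *classes* according to their first $2\kappa+1$ letters.

**Proof of Theorem 4.2(a).** For a finite set $U$ of distinct strings, let $\Gamma(U)$ be the sum of the tolls in its trie. Consider
$$\Theta=\Gamma(U\cup\{y,z\})-\Gamma(U\cup\{y\})-\Gamma(U\cup\{y',z\})+\Gamma(U\cup\{y'\}),$$
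where $|U|>K$, all strings are distinct, and $y,y'$ differ only in their first letter.

Suppose that $\Theta$ always vanishes. Then, for $|U|\ge K+2$, the increment $\Gamma(U\cup\{z\})-\Gamma(U)$ is unchanged when we change the first letter of a member of $U$. After modifying distant tails, which does not affect the tries, such changes keep the strings distinct. We may therefore arrange that no member of $U$ has the same first letter as $z$. The increment is then the toll of a leaf.

So all these increments are equal. Adding one string and removing another now shows that $\Gamma(U)$ depends only on $|U|$ when $|U|\ge K+2$. Hence $F$ is deterministic.

Otherwise fix an example with $\Theta\ne0$. Use one copy of $w$ for each string in $U\cup\{y,z\}$. Its right flank is a prefix of that string, long enough to distinguish all strings in the example. Give the $z$-copy the left flank $10$, and all other copies the left flank $00$. The switch at $\alpha$ changes $y$ to $y'$. The switch at $\beta$ changes $10$ to $11$.

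By (P2), $F$ is a constant plus a sum of contributions from the classes. A switch affects only the classes of suffixes starting at that switch or less than $\ell$ positions before it.

Suppose a suffix affected by $\alpha$ and a suffix affected by $\beta$ lie in the same class. By (P3), they have the same offset $x\le-1$, and their first $\kappa$ letters meet the blocks. If $x\le-2$, they disagree at offset $-2$. So $x=-1$, and the class is that of $0w$. By (P3), no other affected suffix belongs to this class.

By (P1), the strings below $0w$ are exactly the planted ones. The switch at $\alpha$ replaces $y$ by $y'$, and the switch at $\beta$ removes $z$. More than $K$ strings remain below $0w$ throughout, so the other tolls in this class do not change. The second difference is $\Theta$. ∎

**Proof of Theorem 4.2(b).** The case $K=1$ is the first alternative, so let $K\ge2$. For $b\in\Sigma^{2K}$, let $\tau(b)$ be the change in the window sum when $b_K$ and $b_{K+1}$ are transposed. Every affected window lies inside $b$.

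Suppose that $\tau(b)$ depends only on $(b_K,b_{K+1})$. For letters $d,e$, the words $d^Ked^{K+1}$ and $d^{K+1}ed^K$ have the same window sum. So $\tau$ vanishes identically. We may then sort the BWT, apart from its first and last $K-1$ letters, without changing $F$. Since the BWT is a permutation of the text, the first alternative follows.

Otherwise there are $b,b'$, differing only at an index $j\notin\{K,K+1\}$, with $\tau(b)\ne\tau(b')$. Necessarily $b_K\ne b_{K+1}$. For the number of runs, one can take $b=0010$ and $b'=1010$.

Use $2K$ copies of $w$. Copy $i$ has the left flank $b_i$. The right flanks are
$$v_i=1^i0\quad(i\ne K,K+1),\qquad v_K=1^K001,\qquad v_{K+1}=1^K010.$$
The switch at $\alpha$ changes $v_K$ into $1^K011$. The switch at $\beta$ changes $b_j$ into $b'_j$. Identify suffixes with their starting positions, and put
$$G_0=\{s_1,\dots,s_{2K}\},\qquad G_1=\{s_K+1,\dots,\alpha+1\},\qquad G_2=\{\beta-\ell,\dots,\beta\}.$$

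By (P1), the suffixes of $G_0$ are consecutive in sorted order, and their preceding letters spell $b$. The two switches transpose the middle letters of this block and change its $j$th letter. The only other preceding letter that changes belongs to $\alpha+1\in G_1$.

Suppose a comparison of $s_K+x$, $x\le0$, with another suffix reaches position $\alpha$. The other suffix must contain $w1^K0$ in the corresponding place, so it is $s_{K+1}+x$. Since $b_K\ne b_{K+1}$, we have $x=0$.

Thus the switch at $\alpha$ affects only comparisons involving $G_1$ and the comparison of $s_K$ with $s_{K+1}$. By (P2), the switch at $\beta$ affects only comparisons involving $G_2$. In particular, the suffixes outside the three groups keep their order and their preceding letters.

Consider two words of length $2\kappa+1$ that are equal or lexicographically consecutive. Either they share their first $\kappa$ letters, or one ends in a constant run of length $\kappa$. The three groups have different offsets: zero for $G_0$, positive for $G_1$, and negative for $G_2$. By (P3), suffixes from different groups therefore never lie in equal or adjacent classes. By (P2), they are separated by at least $2K+2$ suffixes outside the groups.

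Additivity from Section 3 now applies. The contribution of $G_1$ does not depend on the switch at $\beta$, and that of $G_2$ does not depend on the switch at $\alpha$. The second difference comes from $G_0$ alone and equals $\tau(b')-\tau(b)\ne0$. ∎

## 5 Asymptotic Normality

We can now state the main theorem.

**Theorem 5.1.** *Let $F$ be one of the following:*

- *a local parameter of order $K$ of a trie, PATRICIA trie or digital search tree under (S);*
- *a local parameter of order $K$ of a suffix tree under (T);*
- *a BWT parameter of order $K$ under (T).*

*If $\sigma^2=\operatorname{Var}F>0$, then*
$$d_{\rm Kol}(F)\le\frac{C(K+\log n)^{10}}{\sigma},$$
*where $C$ depends only on the source.*

Combining this with Theorems 4.1 and 4.2 gives the following limit laws.

**Corollary 5.2.** *Let the text come from a positive Markov source.*

*(a) If $g=\min(k-k_-,k_+-k)\ge C\log\log n$, then $d_{\rm Kol}(F)\le e^{-cg}$ for $F=I_{n,k},B_{n,k},D_{n,k}$.*

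*(b) For the number of BWT runs, and for every parameter in Theorem 4.2 outside the first alternative stated there,*
$$d_{\rm Kol}(F)\le C\log^{15}n/\sqrt n.$$

Theorem 5.1 follows from Proposition 3.2 and the next result, which does not involve trees.

**Proposition 5.3.** *If $f$ is $(M,L)$-sparse and $\sigma>0$, then $d_{\rm Kol}(f)\le CML^{3/2}/\sigma$, with an absolute constant $C$.*

We may assume that $\sigma\ge1$. Write $\Delta_j=\Delta_jf$ and $W=(f-\mathbb Ef)/\sigma$.

**Step 1. A covariance identity.** Choose $t$ uniformly in $[0,1]$. Given $t$, include each index independently with probability $t$ in a set $J$, independently of $(\xi,\xi')$. Put
$$\tilde\Delta_j=f(\xi^{J\setminus\{j\}})-f(\xi^{J\cup\{j\}}).$$
For square-integrable $f^*$, Chatterjee's identity [3] is
$$\operatorname{Cov}(f^*,f)=\tfrac12\,\mathbb E\sum_j(\Delta_jf^*)\tilde\Delta_j.\tag{5.1}$$
To verify it, expand both functions into Hoeffding components. A component indexed by $H\ni j$ contributes $2\mathbb E[f_H^*f_H]$ to the $j$th term exactly when $J$ avoids $H\setminus\{j\}$. This has probability $1/|H|$.

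Define
$$U=\frac1{2\sigma^2}\,\mathbb E_J\sum_j\Delta_j\tilde\Delta_j,\qquad U^*=\frac1{2\sigma^2}\,\mathbb E_J\sum_j\Delta_j|\tilde\Delta_j|.$$
By (5.1), $\mathbb EU=1$. Exchanging $\xi_j$ and $\xi'_j$ changes the signs of $\Delta_j$ and $\tilde\Delta_j$, so $\mathbb EU^*=0$.

**Step 2. Stein's equation.** Fix $x$, and let $\chi$ be the bounded solution of
$$\chi'(w)-w\chi(w)=\mathbf 1\{w\le x\}-\Phi(x).$$
By [4, Lemma 2.3], $|\chi'|\le1$, and $w\chi(w)$ is nondecreasing and bounded by 1 in absolute value. Put $h(w)=w\chi(w)+\mathbf 1\{w>x\}$, so that $|h|\le2$. Both summands of $h$ are nondecreasing, and their difference is $\chi'$ up to a constant. Hence, for every real $d$,
$$|\chi(W)-\chi(W-d)-d\chi'(W)|\le d\,(h(W)-h(W-d)).$$

Apply (5.1) with $f^*=\chi(W)$, and use this inequality with $d=\Delta_j/\sigma$. We obtain
$$|\mathbb P(W\le x)-\Phi(x)|\le\mathbb E|1-U|+\frac1{2\sigma^2}\mathbb E\sum_j|\tilde\Delta_j|\Delta_j\big(h(W)-h(W-\Delta_j/\sigma)\big).$$
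Exchanging $\xi_j$ and $\xi'_j$ shows that the last term equals $2\mathbb E[U^*h(W)]$. Thus
$$d_{\rm Kol}(f)\le\sqrt{\operatorname{Var}U}+4\sqrt{\operatorname{Var}U^*}.\tag{5.2}$$

**Step 3. Counting the terms that change.** Fix $J$. Let $Z=\sum_jZ_j$, where either $Z_j=\Delta_j\tilde\Delta_j$ for all $j$, or $Z_j=\Delta_j|\tilde\Delta_j|$ for all $j$. This is a function of the $2m$ independent variables $(\xi,\xi')$.

Choose a fresh copy of each of these variables. A superscript $(v)$ means that variable $v$ is replaced by its fresh copy. Put $e_{vj}=\mathbf 1\{Z_j\ne Z_j^{(v)}\}$.

We claim that, outside an event of probability at most $(4m+2)\varepsilon$, all $|\Delta_j|$ and $|\tilde\Delta_j|$ are at most $M$, and every row and column of $(e_{vj})$ has sum at most $2L+2$.

Apart from $\xi_j$ and $\xi'_j$, only a variable $\xi_i$ with $i\ne j$ can change $\Delta_j$. It does so exactly when the corresponding second difference of $f$ is nonzero.

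- For fixed $i$, the number of such $j$ is $\deg_i$, evaluated with the fresh copy of $\xi_i$ in place of $\xi'_i$.
- For fixed $j$, the number of such $i$ is $\deg_j$, evaluated with the fresh copies of all $\xi_i$, $i\ne j$, in place of the $\xi'_i$.

Each of these configurations has the law of $(\xi,\xi')$. Moreover, $\tilde\Delta_j$ equals $\pm\Delta_jf$ evaluated after exchanging $\xi_i$ and $\xi'_i$ for all $i\in J$. So the same counts apply to $\tilde\Delta_j$. A union bound proves the claim.

**Step 4. Bounding the error by the variance.** Let $r_v=\sum_je_{vj}$. By Cauchy–Schwarz,
$$(Z-Z^{(v)})^2\le2r_v\sum_je_{vj}\big(Z_j^2+(Z_j^{(v)})^2\big).$$
Both $r_v$ and $e_{vj}$ are unchanged when $v$ is exchanged with its fresh copy. The Efron–Stein inequality therefore gives
$$\operatorname{Var}Z\le2\,\mathbb E\sum_jZ_j^2\sum_ve_{vj}r_v.$$

Outside the exceptional event of Step 3, the inner sum is at most $(2L+2)^2$, and $Z_j^2\le M^2\Delta_j^2$. On that event, the inner sum is at most $2m^2$. Since $\|Z_j\|_4\le4\|f\|_*^2$, the exceptional event contributes at most $Cm^3\|f\|_*^4\sqrt{m\varepsilon}\le C$. By Proposition 3.1,
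$$\operatorname{Var}Z\le CL^2M^2S_1+C\le CL^3M^2\sigma^2.$$

This holds for every $J$. By Minkowski's inequality, the standard deviations of $U$ and $U^*$ are at most $CML^{3/2}/\sigma$. Now (5.2) proves Proposition 5.3, and with it Theorem 5.1. ∎

## 6 Comparison with other approaches

The contraction method of [14, 15] uses a recursive decomposition into conditionally independent subtrees, together with expansions of the mean and the variance. The subtrees of a suffix tree admit no such decomposition, and Theorem 5.1 needs none. For the external path length of a Markov trie, the variance of order $n\log n$ found in [14, 15] can be inserted into Theorem 5.1. This recovers their limit law, with error $O(n^{-1/2}\log^{10}n)$.

The bound for interaction graphs in [3, Theorem 2.5] contains a term of order $\sqrt m/\sigma^2$. It gives no information when $\sigma^2\le\sqrt m$. In Proposition 5.3 the number of variables does not appear in the bound. This is what allows Corollary 5.2(a) to reach levels within $O(\log\log n)$ of both ends of the profile.

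Our method does not give leading constants for means or variances, and we have not optimized the logarithmic exponents. The variance lower bounds are proved only for suffix trees and the BWT under positive Markov sources. For the other structures and sources, Theorem 5.1 reduces asymptotic normality to such a bound. The limit laws at the remaining $O(\log\log n)$ levels of the suffix tree profile are not determined here.
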